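\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Fano type fibrations of excellent schemes]{On singularities of Fano type fibrations and a Lefschetz principle for excellent schemes in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
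\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
We prove the conjectures of McKernan and Shokurov on singularities of Fano type fibrations for excellent $\Q$-schemes admitting dualizing complexes. For the same schemes, we prove the b-semi-ampleness conjecture, the boundedness of complements, and the ACC for lc thresholds. All of these results are reduced to the case of complex varieties by one approximation theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec--intro}

In this paper, we prove the conjectures of McKernan and Shokurov on singularities of Fano type fibrations for excellent schemes of characteristic zero. The proof is based on a Lefschetz principle that also applies to several other problems in birational geometry. By an {\em excellent $\Q$-scheme} we always mean a separated Noetherian excellent scheme over $\Q$ that admits a dualizing complex.

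Such schemes appear in the study of varieties through completions and generic limits (\cite{dfm}, \cite{dfem}). They also include the spectra of local rings of complex analytic spaces, and of affinoid algebras over non-archimedean fields of characteristic zero. Much of the foundation of their birational geometry is in place. Resolution of singularities is due to Hironaka \cite{hironaka} and Temkin \cite{temkin}, the vanishing theorems to Murayama \cite{murayama}, and the relative minimal model program (MMP) with scaling for klt pairs to Lyu--Murayama \cite{lm}. Much less is known about boundedness.

McKernan conjectured that the singularities of the base of a Fano fibration are controlled by those of the total space. Shokurov made a stronger conjecture in terms of the discriminant b-divisor (Definition \ref{defn--fibration}). Birkar \cite{birkar-fib} proved both conjectures for varieties. Our first result removes the assumption that the base is of finite type over a field.

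\begin{thm}\label{thm--shokurov}
Let $d$ be a positive integer and let $0<\epsilon<1$. Then there is a real number $\delta>0$, depending only on $d$ and $\epsilon$, with the following property. Let $f\colon X\to Z$ be a contraction of excellent $\Q$-schemes whose generic fiber has dimension $d$, and let $B$ be a $\Q$-divisor on $X$ such that
\begin{itemize}
\item $(X,B)$ is an $\epsilon$-lc pair,
\item $K_X+B\sim_{\Q}f^*D$ for some $\Q$-Cartier divisor $D$ on $Z$, and
\item $-K_X$ is big over $Z$.
\end{itemize}
Then the following hold.
\begin{enumerate}[(i)]
\item Every coefficient of the discriminant b-divisor of $f\colon (X,B)\to Z$ is at most $1-\delta$.
\item If $Z$ is local, then $(Z,\Delta)$ is a $\delta$-lc pair for some $\Q$-divisor $\Delta$.
\end{enumerate}
\end{thm}

Any $\delta<1$ for which (i) holds for complex varieties can be used in Theorem \ref{thm--shokurov}.

\begin{cor}\label{cor--mckernan}
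Let $d$, $\epsilon$, and $\delta$ be as in Theorem \ref{thm--shokurov}. Let $f\colon X\to Z$ be a contraction of excellent $\Q$-schemes whose generic fiber has dimension $d$. Suppose that $X$ is $\epsilon$-lc and $-K_X$ is ample over $Z$. Then every component of a fiber over a codimension one point of $Z$ has multiplicity at most $1/\delta$. If $K_Z$ is $\Q$-Cartier, then $Z$ is $\delta$-lc.
\end{cor}

For Theorem \ref{thm--shokurov} (ii) we need a canonical bundle formula over an excellent base. We obtain it together with the b-semi-ampleness of the moduli part. For varieties, the b-semi-ampleness was conjectured in \cite{prokhorov-shokurov} and proved by Bakker--Filipazzi--Mauri--Tsimerman \cite{bfmt}.

\begin{thm}\label{thm--semiample}
Let $T$ be an excellent $\Q$-scheme, and let $f\colon (X,B)\to Z$ be an lc-trivial fibration over $T$ in the sense of Definition \ref{defn--fibration}, with moduli b-divisor $\bM$. Then there is a projective birational morphism $Z_1\to Z$ from a regular scheme such that $\bM$ descends to $Z_1$ and $\bM_{Z_1}$ is semi-ample over $T$.
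\end{thm}

The next theorem treats Shokurov's conjectures on complements. For varieties, (i) is due to Birkar \cite{birkar-compl} for hyperstandard coefficients and to Han--Liu--Shokurov \cite{hls} in general, and (ii) is proved in the recent preprint \cite{openai}.

\begin{thm}\label{thm--complements}
Let $d$ be a positive integer and let $\Gamma\subset[0,1]$ be a DCC set. Let $X\to Z$ be a contraction of excellent $\Q$-schemes with $Z$ local, and let $(X,B)$ be an lc pair such that
\begin{itemize}
\item $\dim X=d$ and the coefficients of $B$ lie in $\Gamma$,
\item $X$ is of Fano type over $Z$, and
\item $-(K_X+B)$ is nef over $Z$.
\end{itemize}
Then the following hold.
\begin{enumerate}[(i)]
\item $(X,B)$ has an $n$-complement $B^+$, where $n$ depends only on $d$ and $\Gamma$. If the closure of $\Gamma$ is contained in $\Q$, then we can take $B^+\geq B$.
\item If $\Gamma$ is a finite subset of $\Q$ and $(X,B)$ is $\epsilon$-lc with $\epsilon>0$, then $(X,B)$ has an $n$-complement $B^+\geq B$ with $(X,B^+)$ klt, where $n\geq2$ depends only on $d$, $\Gamma$, and $\epsilon$.
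\end{enumerate}
\end{thm}

Finally, we show that the basic numerical invariants of singularities take no new values on excellent $\Q$-schemes.

\begin{thm}\label{thm--invariants}
Let $X$ be a normal local excellent $\Q$-scheme of dimension $d\geq1$ with closed point $x$. Let $(X,B)$ be a pair and let $D$ be an effective $\R$-Cartier divisor on $X$. Then there are a $d$-dimensional normal complex variety $X^*$, a closed point $x^*\in X^*$, a pair $(X^*,B^*)$, and an effective $\R$-Cartier divisor $D^*$ on $X^*$ such that
\begin{itemize}
\item $B^*$ and $D^*$ have the same sets of coefficients as $B$ and $D$, respectively,
\item $\mld_{x^*}(X^*,B^*+tD^*)=\mld_x(X,B+tD)$ for all $t\geq0$, and
\item if $B$ is a $\Q$-divisor, then the Cartier index of $K_{X^*}+B^*$ at $x^*$ is equal to that of $K_X+B$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor--acc}
Fix a positive integer $d$ and DCC sets $I\subset[0,1]$ and $J\subset\R_{>0}$. Consider all lc pairs $(X,B)$ on excellent $\Q$-schemes of dimension at most $d$ with coefficients in $I$, and all non-zero $\R$-Cartier divisors $D$ on $X$ with coefficients in $J$. Then the set of the lc thresholds $\lct(X,B;D)$ satisfies the ACC.
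\end{cor}

Theorem \ref{thm--invariants} also shows that, in each dimension, the ACC conjecture for minimal log discrepancies on excellent $\Q$-schemes is equivalent to the same conjecture for complex varieties.

We compare these results with earlier work outside the category of varieties. Lc thresholds of formal power series were reduced to those of polynomials by de Fernex--Musta\c{t}\u{a} \cite{dfm}, and completions of singular varieties were studied in \cite{dfem}. In those reductions the ambient scheme is the completion of an algebraic one. For complex analytic spaces, Fujino \cite{fujino-acc} proved the ACC for lc thresholds, Hashizume \cite{hashizume} proved the boundedness of lc complements, and the b-semi-ampleness is known by \cite[Theorem 7.3]{bfmt} and \cite{hashizume}. These results do not cover complete local rings or $p$-adic affinoid algebras. As far as we know, the theorems above are new in these two cases. On the other hand, \cite{hashizume} treats generalized pairs, and we do not (see Remark \ref{rem--generalized}).

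We now describe the proofs. By a standard base change, everything becomes projective over $S=k[[x_1,\dots,x_e]]$ with $k$ algebraically closed. The first obstacle is that a projective $S$-scheme need not be the completion of a variety, since a non-isolated singularity can vary transcendentally along its singular locus (cf.~\cite{whitney}). Truncating the equations may change the dimension and the singularities. We therefore approximate the scheme together with a log resolution and with free resolutions of all the relevant sheaves. Theorem \ref{thm--approx} shows that this produces varieties with matching prime divisors, canonical divisors, and discrepancies.

The second obstacle is to bring the conclusion back, because a divisor found on the approximating variety has no reason to exist on the original scheme. For complements, we use the fact that the integer $n$ is known before the approximation is chosen. We can then approximate generators of the linear system in which an $n$-complement has to lie, and they remain generators. The existence of a complement becomes a condition on the finitely many coefficients of the fixed part. For Theorem \ref{thm--semiample}, no base point free multiple of the moduli part is known in advance. There we use a second kind of approximation, which has larger dimension but admits a morphism from the original scheme.

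The use of Artin approximation \cite{artin} to reduce problems on complete local rings to algebras of finite type goes back to Peskine--Szpiro \cite{peskine-szpiro} and Hochster \cite{hochster}. The closest precedent for Section \ref{sec--approx} is Gabber's approximation method \cite{illusie-laszlo}. It combines Popescu's theorem \cite{popescu} with the stability of exact complexes under perturbation (\cite{eisenbud}, \cite{conrad-dejong}) to preserve dimension, normality, and regularity. See also \cite{adamus-patel} for analytic germs, and \cite{nicaise-xu} for the use of approximation in the MMP over a one-dimensional base. What we add is the control of Weil divisors, canonical divisors, linear systems, and discriminants. The theorems for varieties are used as they stand. Among them, \cite{birkar-fib}, \cite{bfmt}, \cite{hls}, and \cite{openai} are quoted from their preprint versions, and \cite{openai} is needed only for Theorem \ref{thm--complements} (ii).

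This paper is organized as follows. Section \ref{sec--prelim} contains definitions, three elementary lemmas, and the results that we quote. Section \ref{sec--approx} is devoted to the approximation theorem. We prove Theorems \ref{thm--shokurov} and \ref{thm--semiample} in Section \ref{sec--fibrations}, and Theorems \ref{thm--complements} and \ref{thm--invariants} in Section \ref{sec--complements}.

\section{Preliminaries}\label{sec--prelim}

We refer to \cite[Chapters 1 and 2]{kollar} and \cite{lm} for pairs on excellent schemes. Varieties are quasi-projective over an algebraically closed field of characteristic zero.

\subsection{Pairs and fibrations}

Let $T$ be an excellent $\Q$-scheme with a fixed dualizing complex $\omega_T^\bullet$, and let $\pi\colon X\to T$ be a projective morphism from a normal integral scheme. We use the following conventions.

\begin{itemize}
\item The sheaf $\omega_X$ is the lowest non-zero cohomology sheaf of $\pi^!\omega_T^\bullet$. A {\em canonical divisor} is a Weil divisor $K_X$ with $\cO_X(K_X)\cong\omega_X$. For a projective birational morphism $g\colon Y\to X$ with $Y$ normal, $K_Y$ denotes the unique canonical divisor such that $g_*K_Y=K_X$.

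\item A {\em contraction} is a projective morphism $f\colon X\to Z$ of normal integral schemes with $f_*\cO_X=\cO_Z$. In characteristic zero, the last condition means that $f$ is surjective with geometrically connected fibers.

\item An $\R$-Cartier divisor is {\em nef over $Z$} if it is nef on the fibers over the closed points of $Z$. A $\Q$-divisor is {\em big over $Z$} if, locally on $Z$, it is $\Q$-linearly equivalent to the sum of a relatively ample $\Q$-divisor and an effective $\Q$-divisor.

\item We write snc for simple normal crossing. The {\em strata} of an snc divisor $E$ on a regular scheme $Y$ are $Y$ itself and the components of the intersections of components of $E$.
\end{itemize}

\begin{defn}
A {\em sub-pair} $(X,B)$ consists of $X$ and an $\R$-divisor $B$ such that $K_X+B$ is $\R$-Cartier. It is a {\em pair} if $B\geq0$. A {\em log resolution} is a projective birational morphism $g\colon Y\to X$ from a regular scheme such that the exceptional locus and $g^{-1}(\Supp B)$ are contained in an snc divisor. Log resolutions exist by \cite{hironaka} and \cite{temkin}. We always define $B_Y$ by
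$$K_Y+B_Y=g^*(K_X+B).$$
The {\em log discrepancy} of a prime divisor $E$ on $Y$ is $1-\coeff_EB_Y$.

For $0\leq\epsilon\leq1$, a sub-pair is {\em $\epsilon$-lc} if all log discrepancies are at least $\epsilon$. It is {\em lc} if it is $0$-lc, and {\em klt} if all log discrepancies are positive. These conditions can be checked on the components of $B_Y$ for a single log resolution (\cite[Corollary 2.11]{kollar}). If a pair $(X,B)$ is lc at $x$, then $\mld_x(X,B)$ is the infimum of the log discrepancies of the prime divisors over $X$ with center $\overline{\{x\}}$. Otherwise we put $\mld_x(X,B)=-\infty$.

For a contraction $X\to Z$, we say that $X$ is {\em of Fano type over $Z$} if $-(K_X+\Delta)$ is ample over $Z$ for some klt pair $(X,\Delta)$ with rational coefficients.
\end{defn}

\begin{defn}\label{defn--fibration}
An {\em lc-trivial fibration} $f\colon (X,B)\to Z$ over $T$ consists of a contraction $f$ of projective $T$-schemes and a sub-pair $(X,B)$ with rational coefficients such that
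\begin{itemize}
\item over the generic point of $Z$, the divisor $B$ is effective and $(X,B)$ is lc, and
\item $K_X+B\sim_{\Q}f^*D$ for a $\Q$-Cartier divisor $D$ on $Z$, which we fix.
\end{itemize}
A {\em model} of $Z$ is a projective birational morphism $\tau\colon Z_1\to Z$ from a normal scheme. Given a model, take a log resolution $Y\to X$ such that the induced map $h\colon Y\dashrightarrow Z_1$ is a morphism. For a prime divisor $P$ on $Z_1$, let $t_P$ be the largest number $t$ such that $(Y,B_Y+th^*P)$ is lc over $\Spec\cO_{Z_1,P}$. The {\em discriminant b-divisor} $\bB$ and the {\em moduli b-divisor} $\bM$ are the collections of divisors
$$\bB_{Z_1}=\sum_P(1-t_P)P\qquad\text{and}\qquad\bM_{Z_1}=\tau^*D-K_{Z_1}-\bB_{Z_1}.$$
They are compatible with push-forward between models. We say that $\bM$ {\em descends to} a regular model $Z_1$ if $\bM_{Z_2}=\mu^*\bM_{Z_1}$ for every regular model $\mu\colon Z_2\to Z_1$.
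\end{defn}

By generic smoothness, there is a closed subset $\Sigma\subsetneq Z_1$ such that all strata of $\Supp B_Y$ are smooth over $Z_1\setminus\Sigma$. Then $t_P=1$ for $P\not\subset\Sigma$. For any $P$ such that $\Supp B_Y\cup h^{-1}(P)$ is an snc divisor, we have
\begin{equation}\label{eq--threshold}
t_P=\min_{h(E)=P}\frac{1-\coeff_EB_Y}{\coeff_Eh^*P},
\end{equation}
where $E$ runs over the prime divisors on $Y$ that dominate $P$.

\begin{defn}\label{defn--prepared}
In the setting of Definition \ref{defn--fibration}, a regular model $\tau\colon Z_1\to Z$ is {\em prepared} if there are an snc divisor $\Sigma$ on $Z_1$ and a log resolution $Y_0\to X$ such that
\begin{itemize}
\item $\tau$ maps $Z_1\setminus\Sigma$ isomorphically onto an open subset $U\subset Z\setminus\Supp D$, and
\item all strata of $\Supp B_{Y_0}$ are smooth over $U$.
\end{itemize}
\end{defn}

Prepared models exist by generic smoothness and resolution of singularities. On a prepared model we have $\Supp\bB_{Z_1}\subset\Sigma$.

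\begin{defn}
Let $X\to Z$ be a contraction with $Z$ local, and let $(X,B)$ be an lc pair. An {\em $n$-complement} of $(X,B)$ is a $\Q$-divisor $B^+$ such that $n(K_X+B^+)\sim0$, the pair $(X,B^+)$ is lc, and
$$nB^+\geq n\lfloor B\rfloor+\lfloor(n+1)\{B\}\rfloor.$$
The last inequality is automatic if $B^+\geq B$.
\end{defn}

\subsection{Base change and linear systems}

\begin{lem}\label{lem--basechange}
Let $\Spec R$ be a normal local excellent $\Q$-scheme, and let $\tilde R$ be the completion of the strict henselization of $R$. Then $\tilde R$ is finite over a subring $k[[x_1,\dots,x_e]]$ with $k$ algebraically closed. For schemes admitting a contraction to $\Spec R$, the base change to $\tilde R$ has the following properties.
\begin{enumerate}[(i)]
\item It preserves contractions, dimensions, canonical divisors, snc divisors, and log resolutions. It takes a prime divisor to a non-zero reduced divisor.
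\item A divisor is Cartier, or relatively nef, ample, or semi-ample, if and only if its pull-back is.
\item It preserves lc-trivial fibrations and prepared models, and it commutes with the formation of $\bB_{Z_1}$ and $\bM_{Z_1}$ for every regular model $Z_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The strict henselization is ind-\'etale over $R$ and it is again excellent. Hence $R\to\tilde R$ is faithfully flat with geometrically regular fibers, and its closed fiber is the algebraic closure $k$ of the residue field. The first assertion is Cohen's structure theorem.

The base change preserves reducedness, normality, regularity, and codimension, and it takes a dualizing complex of $R$ to a dualizing complex of $\tilde R$. Let $X\to\Spec R$ be a contraction with base change $\tilde X$. Since $H^0(\tilde X,\cO_{\tilde X})=\tilde R$, the normal scheme $\tilde X$ is connected, and so it is integral. Duality for proper morphisms commutes with flat base change, so $\omega_X$ pulls back to $\omega_{\tilde X}$. This proves (i). Assertion (ii) follows from faithful flatness and flat base change, since nefness and ampleness are tested on the closed fiber.

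For (iii), we use the notation around (\ref{eq--threshold}). The strata remain smooth outside the inverse image of $\Sigma$. Let $\tilde P$ be a component of the pull-back of a prime divisor $P\subset\Sigma$. Every prime divisor on $\tilde Y$ that dominates $\tilde P$ is a component of the pull-back of some $E$ with $h(E)=P$, and every such $E$ gives at least one of them. Thus (\ref{eq--threshold}) shows $t_{\tilde P}=t_P$.
\end{proof}

A dualizing complex of a local ring is unique up to shift. After this base change, we may therefore regard all schemes as projective over $k[[x_1,\dots,x_e]]$ without changing their canonical divisors.

The following Bertini theorem is a variant of the one in \cite{lm}.

\begin{lem}\label{lem--bertini}
Let $Y$ be a regular integral scheme that is projective over a Noetherian local $\Q$-algebra, and let $E$ be an snc divisor on $Y$. Let $\cL$ be an invertible sheaf generated by sections $s_1,\dots,s_m$. Then some $\Q$-linear combination of the $s_j$ defines a reduced divisor $G$, possibly zero, such that $G$ and $E$ have no common component and $G+E$ is snc.
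\end{lem}

\begin{proof}
Divide the reduced closed fiber into finitely many smooth connected locally closed subschemes $W_\alpha$, each of which is contained in or disjoint from each component of $E$. The set $\Q^m$ is Zariski dense in the affine space over the residue field. By the classical Bertini theorem, some $\Q$-linear combination $s$ vanishes transversally on every $W_\alpha$.

Let $y\in W_\alpha$ be a closed point at which $s$ vanishes. A local equation of $s$ is non-zero in the cotangent space of $W_\alpha$ at $y$, whereas the equations of the components of $E$ through $y$ are zero there. Hence all these equations together are part of a regular system of parameters of $\cO_{Y,y}$. This is enough because every point of $Y$ specializes to a closed point of the closed fiber.
\end{proof}

Next we express the existence of complements in terms of a fixed part. The same argument is used in \cite[Section 2]{openai} to change the ground field.

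Let $X\to Z=\Spec R$ be a contraction of excellent $\Q$-schemes with $R$ local, let $n$ be a positive integer, and let $C$ be an effective Weil divisor on $X$. For a non-zero section $s$ of $\cO_X(-nK_X-C)$ with divisor of zeros $G_s$, put $\Delta_s=\frac1n(C+G_s)$. The divisors $\Delta_s$ are exactly the $\Q$-divisors $B^+$ with $nB^+\geq C$ and $n(K_X+B^+)\sim0$.

Suppose that non-zero sections $s_1,\dots,s_m$ with $m\geq1$ generate the $R$-module $H^0(X,\cO_X(-nK_X-C))$. Let $Y\to X$ be a log resolution of $(X,\frac1m\sum_j\Delta_{s_j})$ on which the rational map $(s_1:\dots:s_m)$ is a morphism. We put
\begin{equation}\label{eq--fixed}
F=\min_{1\leq j\leq m}(\Delta_{s_j})_Y,
\end{equation}
where the minimum is taken coefficientwise.

\begin{lem}\label{lem--fixed}
With the above notation, $(X,\Delta_s)$ is lc for some $s$ if and only if every coefficient of $F$ is at most one. If $n\geq2$, then $(X,\Delta_s)$ is klt for some $s$ if and only if every coefficient of $F$ is less than one.
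\end{lem}

\begin{proof}
We have $n(\Delta_s)_Y-n(\Delta_{s_1})_Y=\ddiv_Y(s/s_1)$. Since $s$ is an $R$-linear combination of the $s_j$, it follows that $(\Delta_s)_Y\geq F$. This gives the necessity of both conditions.

The divisors $n(\Delta_{s_j})_Y-nF$ are the zero divisors of the $s_j$, regarded as generating sections of the pull-back of $\cO(1)$ by $(s_1:\dots:s_m)$. By Lemma \ref{lem--bertini}, there is $s$ such that $(\Delta_s)_Y=F+\frac1nG$ has snc support, where $G$ is reduced and has no common component with $F$. This gives the sufficiency.
\end{proof}

\subsection{Results for varieties}

We state the known results in the form in which they will be used.

\begin{thm}[{\cite[Theorem 1.1]{birkar-fib}}]\label{thm--var-shokurov}
For every positive integer $d$ and $\epsilon>0$, there is $\delta>0$ with the following property. Let $f\colon (X,B)\to Z$ be an lc-trivial fibration of complex varieties such that $\dim X-\dim Z=d$, the pair $(X,B)$ is $\epsilon$-lc, and $-K_X$ is big over $Z$. Then every coefficient of the discriminant b-divisor is at most $1-\delta$.
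\end{thm}

\begin{thm}[{\cite[Theorem 4.1]{fujino-hashizume}, \cite[Theorem 1.5]{bfmt}}]\label{thm--var-semiample}
Let $f\colon (X,B)\to Z$ be an lc-trivial fibration of complex varieties, and let $Z_1$ be a prepared model. Then $\bM$ descends to $Z_1$ and $\bM_{Z_1}$ is semi-ample.
\end{thm}

\begin{proof}
We use the notation of Definition \ref{defn--prepared}. By \cite{szabo}, there is a resolution $Y\to Y_0$ that is an isomorphism over $U$, such that $Y$ maps to $Z_1$ and $B_Y$ has snc support. The divisor $\lceil-B_Y^{<1}\rceil$ is effective, and over the generic point of $Z$ it is exceptional over $X$. So the direct image of $\cO_Y(\lceil-B_Y^{<1}\rceil)$ on $Z_1$ has rank one. Moreover, $\Supp\tau^*D\subset\Sigma$ and the strata of $\Supp B_Y$ are smooth over $Z_1\setminus\Sigma$. Under these conditions, \cite[Theorem 4.1]{fujino-hashizume} asserts that $\bM$ descends to $Z_1$.

By \cite[Theorem 1.5]{bfmt}, the moduli b-divisor of an lc-trivial fibration whose boundary is effective over the generic point is b-semi-ample. We may compactify $Z$ before applying this theorem, because the moduli b-divisor depends only on the generic fiber. Thus $\bM_{Z_1}$ is semi-ample.
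\end{proof}

\begin{thm}[{\cite[Theorem 1.8]{hls}, \cite[Section 1.1]{openai}}]\label{thm--var-complements}
Theorem \ref{thm--complements} holds when $X\to Z$ is the localization of a contraction of complex varieties at a closed point of its base.
\end{thm}

\begin{proof}
In this proof, $X\to Z$ denotes the contraction of varieties and $z\in Z$ denotes the closed point. The cited results give the required complements over a neighborhood of $z$ for a $d$-dimensional pair of Fano type over $Z$ with coefficients in $\Gamma$. For (i), they assume that there is $B^\circ\geq B$ such that, over a neighborhood of $z$, the pair $(X,B^\circ)$ is lc and $K_X+B^\circ\sim_{\R}0$. For (ii), they assume that $(X,B)$ is $\epsilon$-lc and $L:=-(K_X+B)$ is nef over $Z$.

All our hypotheses other than the nefness extend to a neighborhood of $z$. By Bertini's theorem, it is therefore enough to show that $L$ is semi-ample over a neighborhood of $z$. Pass to a small $\Q$-factorialization and run an $L$-MMP over $Z$ with scaling. It terminates by \cite{bchm}, since $X$ is of Fano type over $Z$. As $L$ is nef on the fiber over $z$, the first extremal contraction contracts no curve in this fiber. So it is an isomorphism over a neighborhood of $z$, and by induction the same holds for every step. The MMP therefore ends with a model on which $L$ is semi-ample over $Z$, and this model is unchanged over a neighborhood of $z$.
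\end{proof}

\begin{rem}\label{rem--field}
Theorems \ref{thm--var-shokurov}, \ref{thm--var-semiample}, and \ref{thm--var-complements} hold with the same constants over every algebraically closed field $k$ of characteristic zero. Indeed, any finite collection of varieties, morphisms, and divisors over $k$ is defined over a countable algebraically closed subfield, which embeds into $\C$. The hypotheses and the conclusions are invariant under extensions of algebraically closed fields. For the existence of complements, this invariance follows from Lemma \ref{lem--fixed} and flat base change.
\end{rem}

\section{Algebraic approximation}\label{sec--approx}

This section contains the approximation theorem. We fix an algebraically closed field $k$ of characteristic zero, and we put $S=k[[x_1,\dots,x_e]]$ with maximal ideal $\fm$. For a finite set of variables $z$, we denote by $k\langle z\rangle$ the henselization of $k[z]$ at the origin.

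By Popescu's theorem \cite{popescu}, $S$ is a direct limit of smooth $k[x]$-algebras. We replace each of them by its henselization at the inverse image of $\fm$, and we obtain
$$S=\varinjlim_\lambda A_\lambda,\qquad A_\lambda\cong k\langle x,t_1,\dots,t_{m(\lambda)}\rangle,$$
with local $k[x]$-homomorphisms $\iota_\lambda\colon A_\lambda\to S$.

\begin{defn}\label{defn--approx}
Let $N\geq2$ be an integer. An {\em approximation of level $(\lambda,N)$} is a pair of local homomorphisms
$$A_\lambda\overset{\sigma}{\longrightarrow}S'\overset{\rho}{\longrightarrow}S$$
of one of the following two kinds.
\begin{itemize}
\item It is {\em thin} if $S'=k\langle x\rangle$, the map $\rho$ is the inclusion, and $\sigma$ is a $k[x]$-homomorphism with $\rho\sigma\equiv\iota_\lambda$ modulo $\fm^N$.
\item It is {\em thick} if $S'=A_\lambda$, the map $\sigma$ is the identity, and $\rho=\iota_\lambda$.
\end{itemize}
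A statement holds {\em for all fine approximations} if there is $(\lambda_0,N_0)$ such that it holds for all approximations of level $(\lambda,N)$ with $\lambda\geq\lambda_0$ and $N\geq N_0$.
\end{defn}

Thin approximations exist at every level, since we can send $t_i$ to the Taylor polynomial of $\iota_\lambda(t_i)$ of degree $N-1$. Finitely many statements that hold for all fine approximations hold simultaneously for all fine approximations.

Consider a finite diagram of $S$-schemes of finite type and coherent sheaves on them. By \cite[\S8]{ega}, it is the base change of a diagram over some $A_\lambda$. We denote the base change of the latter along $\sigma$ by a prime, and so we get $S'$-schemes $X'$, morphisms $f'$, sheaves $\cF'$, and sections $s'$. We use the same notation for finitely generated modules. Any two descents become isomorphic after increasing $\lambda$. Hence a statement about all fine approximations does not depend on the descent, and we may add finitely many auxiliary objects to the diagram during a proof.

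We freely use the following formal facts (\cite[8.5.2, 8.5.5, 8.8.2, 8.10.5, 9.3.3, 9.7.7, 17.7.8]{ega}).
\begin{itemize}
\item The operation $(-)'$ commutes with fiber products, complements of closed subschemes, tensor products, cokernels, pull-backs, and direct images by finite morphisms.
\item For all fine approximations, it preserves invertible sheaves, open and closed immersions, and morphisms that are finite, projective, surjective, or smooth, or that have geometrically connected fibers.
\end{itemize}
For both kinds of approximations, $S'\to S/\fm^2$ is surjective and
\begin{equation}\label{eq--firstorder}
X'\otimes_{S'}S/\fm^2=X\otimes_SS/\fm^2.
\end{equation}
The same holds for sheaves. In particular, $X$ and $X'$ have the same closed fiber, and $\cF$ and $\cF'$ have the same restriction to it.

\subsection{Coherent sheaves}

Let $S[y]=S[y_0,\dots,y_r]$ with its standard grading. Maps of graded modules have degree zero. In Lemma \ref{lem--exact} we also allow the set of variables $y$ to be empty.

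\begin{lem}[cf.~\cite{eisenbud}, {\cite[Lemma 3.1]{conrad-dejong}}]\label{lem--exact}
Let $L_2\overset{\alpha}{\to}L_1\overset{\beta}{\to}L_0$ be an exact sequence of graded free $S[y]$-modules of finite rank. Then $L'_2\to L'_1\to L'_0$ is exact for all fine approximations.
\end{lem}

\begin{proof}
For large $\lambda$ we have $\beta'\alpha'=0$. By faithful flatness, we may check the exactness after tensoring with the completion of $S'$.

Suppose first that the approximation is thick. The completion of $S'$ is $k[[x,t]]$, and $S$ is its quotient by the regular sequence $t_i-\iota_\lambda(t_i)$. Let $C_\bullet$ be a complex of finite free modules over a Noetherian local ring, and let $u$ be a non-zero-divisor in the maximal ideal. Then $H_1(C_\bullet)/uH_1(C_\bullet)$ injects into $H_1(C_\bullet/uC_\bullet)$. So the vanishing of the latter implies $H_1(C_\bullet)=0$ by Nakayama's lemma. Applying this repeatedly in each degree, we get the exactness.

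Suppose next that the approximation is thin. The completion of $S'$ is $S$, so we regard $\alpha'$ and $\beta'$ as maps between the modules $L_i$. They are congruent to $\alpha$ and $\beta$ modulo $\fm^N$. By the Artin--Rees lemma, there is $c\geq0$, depending only on $\alpha$ and $\beta$, such that
$$\im\alpha\cap\fm^jL_1\subset\alpha(\fm^{j-c}L_2)\qquad\text{and}\qquad\im\beta\cap\fm^jL_0\subset\beta(\fm^{j-c}L_1)$$
for all $j\geq0$. Here $\fm^i=S$ for $i\leq0$.

Assume $N\geq c+1$, and let $a\in\ker\beta'\cap\fm^jL_1$. Then $\beta(a)=(\beta-\beta')(a)$ lies in $\fm^{j+c+1}L_0$, so $\beta(a)=\beta(b)$ for some $b\in\fm^{j+1}L_1$. By the exactness of the given sequence, $a-b=\alpha(w)$ for some $w\in\fm^{j-c}L_2$. Hence
$$a-\alpha'(w)=b+(\alpha-\alpha')(w)\in\ker\beta'\cap\fm^{j+1}L_1.$$
By induction, $\ker\beta'\subset\im\alpha'+\fm^jL_1$ for every $j$. Krull's intersection theorem in each degree shows $\ker\beta'=\im\alpha'$.
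\end{proof}

We put $\PP=\PP^r_S$ and $\PP'=\PP^r_{S'}$. Each of them is regular and catenary, and all its closed points have the same height. Thus the dimension of an irreducible closed subset is determined by its codimension.

\begin{prop}\label{prop--sheaves}
Let $\cF$ be a coherent sheaf on $\PP$. Each of the following statements holds for all fine approximations.
\begin{enumerate}[(a)]
\item A given finite exact sequence of finite $S$-modules, of finitely generated graded $S[y]$-modules, or of coherent sheaves on $\PP$ remains exact.
\item $\sExt^i_{\PP}(\cF,\cO_{\PP})'\cong\sExt^i_{\PP'}(\cF',\cO_{\PP'})$ for every $i$. The supports of $\cF$ and $\cF'$ have the same codimension.
\item If $s_1,\dots,s_m$ generate $H^0(\PP,\cF)$ over $S$, then $s'_1,\dots,s'_m$ generate $H^0(\PP',\cF')$ over $S'$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), it is enough to treat short exact sequences. A short exact sequence of coherent sheaves comes from one of finitely generated graded modules, so we only consider modules. Since $S$ is regular, the horseshoe lemma gives a termwise split exact sequence of finite free resolutions. Its approximation is a termwise split exact sequence of complexes, and these complexes have no higher homology by Lemma \ref{lem--exact}. Taking $H_0$, we obtain (a).

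For (b), take a finite resolution $\cL_\bullet$ of $\cF$ by direct sums of twists of $\cO_{\PP}$. By (a), $\cL'_\bullet$ is a resolution of $\cF'$, and the cohomology sheaves of the dual of $\cL'_\bullet$ are the approximations of those of the dual of $\cL_\bullet$. This is the first assertion. The codimension of $\Supp\cF$ is the least $i$ such that $\sExt^i_{\PP}(\cF,\cO_{\PP})\neq0$, and similarly on $\PP'$. A coherent sheaf on $\PP$ or $\PP'$ is zero if and only if its restriction to the closed fiber is zero. The second assertion follows.

For (c), let $\cF$ be associated to a finitely generated graded module $M$, and let $L_\bullet$ be a finite graded free resolution of $M$. Fix $a\geq1$ such that every $L_i$ is generated in degrees at most $a$. For $b\geq a$, the sheaf associated to $L_i(b)$ has no higher cohomology, and its module of sections is $(L_i)_b$. Hence $H^0(\PP,\cF(b))=M_b$. The resolution $L'_\bullet$ of $M'$ has the same degrees, so we also have $H^0(\PP',\cF'(b))=M'_b$.

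The Koszul complex of $y_0^a,\dots,y_r^a$ is locally split exact on $\PP$. It gives an exact sequence
$$0\longrightarrow H^0(\PP,\cF)\longrightarrow M_a^{\oplus(r+1)}\longrightarrow M_{2a}^{\oplus\binom{r+1}{2}},$$
whose first map is $s\mapsto(y_i^as)_i$. There is a similar sequence on $\PP'$. Therefore the hypothesis of (c) says that the sequence
$$S^{\oplus m}\longrightarrow M_a^{\oplus(r+1)}\longrightarrow M_{2a}^{\oplus\binom{r+1}{2}}$$
defined by the $s_j$ is exact. The conclusion says that its approximation is exact, and this follows from (a).
\end{proof}

\subsection{Schemes and divisors}

We now prove the main result of this section. In (iii)--(v), for an $\R$-divisor $D=\sum d_iD_i$ with distinct prime divisors $D_i$, we write $D'=\sum d_iD'_i$.

\begin{thm}\label{thm--approx}
Let $X$ be an integral projective $S$-scheme. For any finite choice of the objects appearing below, the following statements hold for all fine approximations.
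\begin{enumerate}[(i)]
\item $X'$ is integral and $\dim X'=\dim X+\dim S'-\dim S$. If $X$ is normal or regular, then so is $X'$.
\item Let $f\colon X\to Z$ be a morphism of integral projective $S$-schemes. If $f$ is birational or a contraction, then so is $f'$. For an integral closed subscheme $Q\subset X$, we have $f'(Q')=f(Q)'$. Distinct integral closed subschemes have distinct approximations.
\item Suppose that $X$ is normal. For a Weil divisor $D$ we have $\cO_X(D)'\cong\cO_{X'}(D')$, and $D$ is Cartier if and only if $D'$ is. The divisor $(K_X)'$ is a canonical divisor of $X'$. The operation $D\mapsto D'$ preserves linear, $\Q$-linear, and $\R$-linear equivalence, $\R$-Cartier divisors, relative ampleness, and nefness on the closed fiber. It commutes with pull-back by contractions and with push-forward by birational contractions.
\item If $X$ is regular and $E$ is an snc divisor, then $E'$ is an snc divisor whose strata are the approximations of the strata of $E$.
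\item Suppose that $X$ is normal and that non-zero sections $s_1,\dots,s_m$, where $m\geq0$, generate $H^0(X,\cO_X(D))$ over $H^0(X,\cO_X)$. Then the $s'_j$ generate $H^0(X',\cO_{X'}(D'))$ over $H^0(X',\cO_{X'})$. If $G_j$ is the divisor of zeros of $s_j$, then $G'_j$ is that of $s'_j$.
\end{enumerate}
\end{thm}

\begin{proof}
Embed $X$ into $\PP$, and let $c$ be its codimension. By Proposition \ref{prop--sheaves} (b), the approximation preserves the codimension of any given closed subscheme. We proceed in five steps.

\begin{stepa}\label{step--serre}
We first treat Serre's condition $(S_2)$.

For a non-zero coherent sheaf $\cF$ on $\PP$, we consider the condition
\begin{equation}\label{eq--serre}
\begin{aligned}
&\sExt^i_{\PP}(\cF,\cO_{\PP})=0&&\text{for }i<c,\text{ and}\\
&\codim\Supp\sExt^i_{\PP}(\cF,\cO_{\PP})\geq i+2&&\text{for }i>c.
\end{aligned}
\end{equation}
For $p\in\Supp\cF$, the Auslander--Buchsbaum formula gives $\depth\cF_p=\dim\cO_{\PP,p}-i$, where $i$ is the largest integer such that $\sExt^i_{\PP}(\cF,\cO_{\PP})_p\neq0$. It follows that (\ref{eq--serre}) holds if and only if $\Supp\cF$ has pure codimension $c$ and $\depth\cF_p\geq\min\{2,\dim\cF_p\}$ for every $p$. The same is true on $\PP'$. By Proposition \ref{prop--sheaves} (b), applied to $\cF$ and to its $\sExt$ sheaves, if $\cF$ satisfies (\ref{eq--serre}), then so does $\cF'$.
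\end{stepa}

\begin{stepa}\label{step--regular}
We prove (i) when $X$ is regular.

By Step \ref{step--serre}, $X'$ has pure codimension $c$ in $\PP'$. The scheme $\PP_2:=\PP^r_{S/\fm^2}$ is a closed subscheme of both $\PP$ and $\PP'$, and $X\cap\PP_2=X'\cap\PP_2$ by (\ref{eq--firstorder}). Let $p$ be a closed point of $X'$. It lies in the common closed fiber, and the Zariski tangent spaces satisfy
$$T_p\PP_2=T_p\PP\qquad\text{and}\qquad T_pX'\cap T_p\PP_2=T_pX.$$
Since $T_pX$ has codimension $c$ in $T_p\PP$, the subspace $T_pX'$ has codimension at least $c$ in $T_p\PP'$. Hence $X'$ is regular at all closed points, and so it is regular.

The closed fiber of $X$ is connected, because $X$ is connected and proper over a henselian local ring. Every connected component of $X'$ meets this fiber. Thus $X'$ is connected, and it is integral.
\end{stepa}

\begin{stepa}
We prove (i), (ii), and (iv).

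Suppose that $X$ is normal. Take a projective resolution $g\colon Y\to X$ and a closed subset $W\subset X$ of codimension at least two such that $g$ is an isomorphism over $X\setminus W$. By Step \ref{step--regular}, $Y'$ is regular and integral. The morphism $g'$ is surjective, and it is an isomorphism over $X'\setminus W'$. So $X'$ is irreducible and regular in codimension one. It satisfies $(S_2)$ by Step \ref{step--serre}, and hence it is normal and integral.

In general, let $\nu\colon X^\nu\to X$ be the normalization. By Proposition \ref{prop--sheaves} (a), the injection $\cO_X\to\nu_*\cO_{X^\nu}$ gives an injection $\cO_{X'}\to\nu'_*\cO_{(X^\nu)'}$. Since $(X^\nu)'$ is integral, so is $X'$. The dimension formula holds because $X'$ has codimension $c$. This proves (i).

If $f$ is an isomorphism outside a closed subset of $Z$ of positive codimension, then the same holds for $f'$. If $f$ is a contraction, then $f'$ is a surjective projective morphism of normal integral schemes with geometrically connected fibers, so it is a contraction. The surjection $Q\to f(Q)$ gives $f'(Q')=f(Q)'$. If $Q_1\not\subset Q_2$, then $Q_1\cap Q_2$ has larger codimension than $Q_1$, and therefore $Q'_1\not\subset Q'_2$. This proves (ii). In particular, distinct prime divisors give distinct prime divisors.

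A reduced divisor $\sum E_i$ on a regular scheme is snc if and only if every scheme-theoretic intersection $\bigcap_{i\in J}E_i$ is a disjoint union of regular integral schemes of codimension $|J|$. So (iv) follows from (i).
\end{stepa}

\begin{stepa}
We prove (iii).

Let $D=\sum d_iD_i$ be an effective Weil divisor. By Proposition \ref{prop--sheaves} (a), $\cO_X(-D)'$ is an ideal of $\cO_{X'}$. It is reflexive by Step \ref{step--serre}. Moreover, $\cO_X(-D_i)'$ is the ideal of the integral subscheme $D'_i$, so it equals $\cO_{X'}(-D'_i)$. Let $U\subset X$ be the regular locus. On $U$, the ideals $\cO_X(-D_i)$ are invertible and $\cO_X(-D)=\prod_i\cO_X(-D_i)^{d_i}$. These two facts persist on $U'$, whose complement has codimension at least two. Hence
$$\cO_X(-D)'=\cO_{X'}(-D')$$
as ideals.

For an arbitrary Weil divisor $D$, choose an effective Cartier divisor $H\geq D$. Then $\cO_X(D)=\cO_X(D-H)\otimes\cO_X(-H)^{-1}$, and so $\cO_X(D)'\cong\cO_{X'}(D')$. A torsion-free sheaf of rank one is invertible if and only if its fibers at the closed points have dimension one. Thus $D$ is Cartier if and only if $D'$ is. We also see that principal divisors are preserved. If $D$ is Cartier, then $\cO_X(D)$ and $\cO_{X'}(D')$ have the same restriction to the closed fiber, where relative ampleness is tested. The assertions on $\Q$-divisors and $\R$-divisors follow by linearity.

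We have $\omega_X\cong\sExt^c_{\PP}(\cO_X,\cO_{\PP})(-r-1)$, and the same formula holds for $X'$. By Proposition \ref{prop--sheaves} (b),
$$\cO_{X'}((K_X)')\cong(\omega_X)'\cong\omega_{X'}.$$

The pull-back of an effective Cartier divisor by a contraction is its scheme-theoretic inverse image, and this commutes with $(-)'$. Every $\R$-Cartier divisor is a linear combination of effective Cartier divisors, so the assertion on pull-backs follows. The assertion on push-forwards follows from (i) and (ii).
\end{stepa}

\begin{stepa}
We prove (v).

Let $a_1,\dots,a_l$ generate $H^0(X,\cO_X)$ as an $S$-module. Then the sections $a_is_j$ generate $H^0(X,\cO_X(D))$ over $S$. By Proposition \ref{prop--sheaves} (c) and (iii), the sections $a'_is'_j$ generate $H^0(X',\cO_{X'}(D'))$ over $S'$. On the regular locus $U$, the divisor $G_j$ is the zero scheme of $s_j$. Hence $G'_j$ is the zero scheme of $s'_j$ on $U'$, and this determines the divisor of $s'_j$.
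\end{stepa}
All the assertions are proved.
\end{proof}

\begin{rem}\label{rem--varieties}
We can pass from $S'$-schemes to varieties. The ring $S'$ is the direct limit of the coordinate rings of the connected affine \'etale neighborhoods $(V,v)$ of the origin in an affine space over $k$. So the objects in Theorem \ref{thm--approx} descend to some $V$, and we get projective $V$-schemes $X_V$ with $X_V\times_V\Spec S'=X'$.

The scheme $X'$ is faithfully flat over $X_V\times_V\Spec\cO_{V,v}$, with the same completed local rings at closed points. By properness, every neighborhood of the fiber over $v$ contains the inverse image of a neighborhood of $v$. Therefore, for a sufficiently small $V$, the scheme $X_V$ is a variety of dimension $\dim X'$, and the conclusions of Theorem \ref{thm--approx} hold for $X_V$. Its canonical sheaf is the usual one because $\omega_V\cong\cO_V$.

{\em From now on, $X'$ denotes the variety $X_V$}, and we shrink $V$ around $v$ whenever necessary. The two kinds of approximations are used for different purposes.
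\begin{itemize}
\item For a thin approximation, $\dim X'=\dim X$. If $Z$ is integral and finite over $S$, then $Z'$ is an affine variety with a unique point $z'$ over $v$.
\item For a thick approximation, $X$ and $\cF$ are the base changes of $X'$ and $\cF'$ along the morphism $\Spec S\to V$ given by $\rho$.
\end{itemize}
\end{rem}

\begin{cor}\label{cor--pairs}
Let $(X,B)$ be a sub-pair that is projective over $S$, and let $g\colon Y\to X$ be a log resolution. Then, for all fine approximations, $(X',B')$ is a sub-pair, $g'$ is a log resolution of it, and
$$K_{Y'}+(B_Y)'=g'^*(K_{X'}+B').$$
In particular, $(X',B')$ is $\epsilon$-lc or klt if $(X,B)$ is. For a contraction $X\to Z$ of projective $S$-schemes, the conditions that $X$ is of Fano type over $Z$ and that $-K_X$ is big over $Z$ are also preserved when $Z$ is finite over $S$.
\end{cor}

\begin{proof}
Let $E$ be an snc divisor containing the exceptional locus and $g^{-1}(\Supp B)$. Then $E'$ is snc, and $g'$ restricts to an open immersion of $Y'\setminus E'$ into $X'\setminus\Supp B'$. By Theorem \ref{thm--approx} (iii), $(K_X)'$ and $(K_Y)'$ are canonical divisors with $g'_*(K_Y)'=(K_X)'$, and the equality $K_Y+B_Y=g^*(K_X+B)$ is preserved. For the last assertion, we add to the data a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample, or a relation $-K_X\sim_{\Q}H+G$ with $H$ ample and $G\geq0$.
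\end{proof}

\section{Singularities of fibrations}\label{sec--fibrations}

Here we prove Theorem \ref{thm--semiample}, Theorem \ref{thm--shokurov}, and Corollary \ref{cor--mckernan}. We keep the notation of Section \ref{sec--approx}.

An approximation cannot follow all models of the base at once. The next lemma shows that it can follow the discriminant on any given model.

\begin{lem}\label{lem--discriminant}
Let $f\colon (X,B)\to Z$ be an lc-trivial fibration over $\Spec S$ with $K_X+B\sim_{\Q}f^*D$, and let $Z_1$ be a regular model of $Z$. Then, for all fine approximations, $f'\colon (X',B')\to Z'$ is an lc-trivial fibration of varieties with $K_{X'}+B'\sim_{\Q}f'^*D'$. Its discriminant and moduli divisors on $Z'_1$ are $(\bB_{Z_1})'$ and $(\bM_{Z_1})'$.
\end{lem}

\begin{proof}
Take a log resolution $Y_0\to X$ such that $Y_0$ maps to $Z_1$, and a closed subset $\Sigma\subsetneq Z_1$ outside which the strata of $\Supp B_{Y_0}$ are smooth over $Z_1$. Take a higher log resolution $Y$, with the induced morphism $h\colon Y\to Z_1$, such that $\Supp B_Y\cup h^{-1}(\Sigma)$ is an snc divisor. We approximate all these objects, including the irreducible components of $\Sigma$.

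By Theorem \ref{thm--approx} (ii), a component of $B$ or $B_Y$ dominates $Z$ if and only if its approximation dominates $Z'$. Together with Theorem \ref{thm--approx} (iii) and Corollary \ref{cor--pairs}, this proves the first assertion.

The strata of $\Supp(B_{Y_0})'$ are smooth over $Z'_1\setminus\Sigma'$. So the discriminant divisor of $f'$ on $Z'_1$ is supported on $\Sigma'$. The prime divisors contained in $\Sigma'$ are the divisors $P'$ for the prime divisors $P\subset\Sigma$. For such $P$ we have $h'^*P'=(h^*P)'$, and a component $E$ of $h^*P$ dominates $P$ if and only if $E'$ dominates $P'$. Thus the right-hand side of (\ref{eq--threshold}) is the same for $P$ and $P'$. This proves the assertion on the discriminant divisor. The assertion on the moduli divisor follows because $(K_{Z_1})'$ is a canonical divisor of $Z'_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--semiample}]
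We show that every prepared model $Z_1$ has the required properties. Fix a regular model $\mu\colon Z_2\to Z_1$. We have to prove that $\bM_{Z_2}=\mu^*\bM_{Z_1}$ and that $\bM_{Z_1}$ is semi-ample over $T$.

\begin{stepb}
We reduce to the case $T=\Spec S$.

Taking the Stein factorization, we may assume that $Z\to T$ is a contraction. The equality of divisors can be checked over the local rings of $T$. The same is true for the semi-ampleness, because relative global generation is an open condition on the base and $T$ is quasi-compact. So we may assume that $T$ is local. By Lemma \ref{lem--basechange}, we may then assume that all schemes are projective over $S$.
\end{stepb}

\begin{stepb}
We apply the theorem for varieties.

Fix a positive integer $m$ such that $m\bM_{Z_1}$ is Cartier, and put $\cL=\cO_{Z_1}(m\bM_{Z_1})$. Take a fine thick approximation of $f$, $B$, $D$, $\mu$, $\cL$, and the objects in Definition \ref{defn--prepared}, such that Lemma \ref{lem--discriminant} holds for both $Z_1$ and $Z_2$. The approximation preserves open immersions, smooth morphisms, and snc divisors with their strata. Hence $Z'_1$ is a prepared model for $f'$. By Theorem \ref{thm--var-semiample} and Remark \ref{rem--field},
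$$(\bM_{Z_2})'=\mu'^*(\bM_{Z_1})'=(\mu^*\bM_{Z_1})',$$
and $\cL'\cong\cO_{Z'_1}(m(\bM_{Z_1})')$ is semi-ample over $V$.
\end{stepb}

Distinct prime divisors have distinct approximations, so $\bM_{Z_2}=\mu^*\bM_{Z_1}$. Since the approximation is thick, $(Z_1,\cL)$ is the base change of $(Z'_1,\cL')$ along $\Spec S\to V$. Therefore $\cL$ is semi-ample over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--shokurov}]
Take $\delta<1$ as in Theorem \ref{thm--var-shokurov}.

For (i), let $P$ be a prime divisor on a regular model $Z_1$ of $Z$. We localize $Z$ at a point in the image of $P$. By Lemma \ref{lem--basechange}, we may assume that $Z$ is finite over $S$. Take a fine approximation of either kind. By Theorem \ref{thm--approx} and Corollary \ref{cor--pairs}, the pair $(X',B')$ is $\epsilon$-lc, $-K_{X'}$ is big over $Z'$, and
$$\dim X'-\dim Z'=\dim X-\dim Z=d.$$
Theorem \ref{thm--var-shokurov}, Remark \ref{rem--field}, and Lemma \ref{lem--discriminant} show that the coefficients of $(\bB_{Z_1})'$ are at most $1-\delta$. These are the coefficients of $\bB_{Z_1}$, so (i) holds.

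For (ii), let $\tau\colon Z_1\to Z$ be a prepared model. By the proof of Theorem \ref{thm--semiample} with $T=Z$, there is an integer $m\geq(1-\delta)^{-1}$ such that $m\bM_{Z_1}$ is Cartier and base point free. By Lemma \ref{lem--bertini}, there is a reduced divisor $G\sim m\bM_{Z_1}$ such that
$$\Delta_1:=\bB_{Z_1}+\frac1mG$$
has snc support and has coefficients at most $1-\delta$. Put $\Delta=\tau_*\Delta_1$. Since $K_{Z_1}+\Delta_1\sim_{\Q}\tau^*D$, we have $K_Z+\Delta\sim_{\Q}D$ and $K_{Z_1}+\Delta_1=\tau^*(K_Z+\Delta)$. Hence $(Z,\Delta)$ is a $\delta$-lc sub-pair.

It remains to show that $\Delta$ is effective. Let $P$ be a prime divisor on $Z$, and let $E$ be a prime divisor on $X$ dominating $P$. Over the generic point of $P$ we have
\begin{equation}\label{eq--multiplicity}
t_P\leq\frac{1-\coeff_EB}{\coeff_Ef^*P}\leq\frac{1}{\coeff_Ef^*P}\leq1.
\end{equation}
Thus $\Delta\geq\bB_Z\geq0$.
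\end{proof}

\begin{proof}[Proof of Corollary \ref{cor--mckernan}]
We may assume that $Z$ is local. Take an integer $m\geq(1-\epsilon)^{-1}$ such that $-mK_X$ is Cartier and base point free. Applying Lemma \ref{lem--bertini} on a log resolution of $X$, we find $G\in|-mK_X|$ such that $(X,\frac1mG)$ is $\epsilon$-lc. So Theorem \ref{thm--shokurov} applies with $B=\frac1mG$. The bound for the multiplicities follows from $t_P\geq\delta$ and (\ref{eq--multiplicity}). If $K_Z$ is $\Q$-Cartier, then $Z$ is $\delta$-lc because $(Z,\Delta)$ is $\delta$-lc and $\Delta\geq0$.
\end{proof}

\section{Complements and thresholds}\label{sec--complements}

The results of this section depend on the dimension of the total space, so we use thin approximations.

\begin{proof}[Proof of Theorem \ref{thm--complements}]
Let $n$ be the integer given by Theorem \ref{thm--var-complements} for the assertion under consideration. We put $C=\lceil nB\rceil$ when the assertion requires $B^+\geq B$, and we put $C=n\lfloor B\rfloor+\lfloor(n+1)\{B\}\rfloor$ otherwise. In the notation of Lemma \ref{lem--fixed}, we have to find a non-zero section $s$ of $\cO_X(-nK_X-C)$ such that $(X,\Delta_s)$ is lc in case (i) and klt in case (ii).

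We first make the base change of Lemma \ref{lem--basechange}. The hypotheses are preserved, and the formation of $C$ commutes with this base change because prime divisors pull back to reduced divisors. Generators of $H^0(X,\cO_X(-nK_X-C))$ remain generators, and the divisor $F$ in (\ref{eq--fixed}) pulls back to the corresponding divisor. By Lemma \ref{lem--fixed}, we may therefore assume that $Z$ is finite over $S$.

Choose non-zero generators $s_1,\dots,s_m$ of $H^0(X,\cO_X(-nK_X-C))$ over $H^0(Z,\cO_Z)$, with $m=0$ if this module is zero. If $m\geq1$, we also choose $Y$ and $F$ as in (\ref{eq--fixed}). Take a fine thin approximation of all these objects. By Theorem \ref{thm--approx} and Corollary \ref{cor--pairs}, we obtain a contraction of varieties $X'\to Z'$ and a closed point $z'\in Z'$ such that
\begin{itemize}
\item $\dim X'=d$ and $X'$ is of Fano type over $Z'$,
\item $(X',B')$ is lc, it is $\epsilon$-lc in case (ii), and its coefficients lie in $\Gamma$, and
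\item $-(K_{X'}+B')$ is nef on the fiber over $z'$.
\end{itemize}
The divisor $C'$ is obtained from $B'$ by the formula that defines $C$.

By Theorem \ref{thm--var-complements} and Remark \ref{rem--field}, the required complement of $(X',B')$ exists over $\Spec\cO_{Z',z'}$. It is defined by a non-zero section of $\cO_{X'}(-nK_{X'}-C')$ over this local scheme. By Theorem \ref{thm--approx} (v), the module of such sections is generated by $s'_1,\dots,s'_m$. In particular, $m\geq1$.

By Theorem \ref{thm--approx} (v), we also have $\Delta_{s'_j}=(\Delta_{s_j})'$. Corollary \ref{cor--pairs} then gives
$$F'=\min_{1\leq j\leq m}(\Delta_{s'_j})_{Y'}.$$
The necessity part of Lemma \ref{lem--fixed}, whose proof applies to any log resolution, shows that the coefficients of $F'$ are at most one in case (i) and less than one in case (ii). Here we use that every component of $F'$ meets the fiber over $z'$. The divisors $F$ and $F'$ have the same coefficients. Hence the sufficiency part of Lemma \ref{lem--fixed} gives the desired section on $X$.
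\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--invariants}]
Take a log resolution $g\colon Y\to X$ and an snc divisor $\sum_iE_i$ that contains the exceptional locus and the inverse image of $\Supp(B+D)$, such that $g^{-1}(x)$ is a union of some of the $E_i$. Put
$$a_i(t)=1-\coeff_{E_i}(B_Y+tg^*D).$$
Then
\begin{equation}\label{eq--mld}
\mld_x(X,B+tD)=
\begin{cases}
\min\{a_i(t)\mid g(E_i)=\{x\}\}&\text{if }a_i(t)\geq0\text{ for all }i,\\
-\infty&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, the pair $(Y,\sum_iE_i)$ is lc. So the log discrepancy of any prime divisor $E$ over $X$ with respect to $(X,B+tD)$ is at least $\sum_ia_i(t)\ord_E(E_i)$. If $E$ has center $x$, then $\ord_E(E_i)\geq1$ for some $E_i\subset g^{-1}(x)$, and (\ref{eq--mld}) follows.

By Lemma \ref{lem--basechange}, the base change to $\tilde R$ does not change the sets of coefficients, the right-hand side of (\ref{eq--mld}), or the Cartier index. Thus we may assume that $X$ is finite over $S$.

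Take a fine thin approximation. Then $X'$ is a normal variety of dimension $d$, and the approximation of $x$ is a closed point $x'$. By Theorem \ref{thm--approx}, we have $g'(E'_i)=\{x'\}$ if and only if $g(E_i)=\{x\}$. These divisors cover $g'^{-1}(x')$, and every $E'_i$ meets $g'^{-1}(x')$. By Corollary \ref{cor--pairs} and the equality $g'^*D'=(g^*D)'$, the functions $a_i(t)$ are unchanged. Hence (\ref{eq--mld}) gives the equality of the minimal log discrepancies for all $t\geq0$ at once.

Suppose that $B$ is a $\Q$-divisor, and let $m_0$ be the Cartier index of $K_X+B$. We apply Theorem \ref{thm--approx} (iii) to those divisors $m(K_X+B)$ with $1\leq m\leq m_0$ that have integral coefficients. It follows that $K_{X'}+B'$ has Cartier index $m_0$ at $x'$. Finally, we pass from $k$ to $\C$ as in Remark \ref{rem--field}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor--acc}]
The threshold $\lct(X,B;D)$ is computed by a prime divisor on a log resolution. It does not change when we localize $X$ at a point of the center of this divisor. By Theorem \ref{thm--invariants}, it is then the lc threshold of a divisor with coefficients in $J$ with respect to a complex lc pair of dimension at most $d$ with coefficients in $I$. The set of such thresholds satisfies the ACC by \cite[Theorem 1.1]{hmx}.
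\end{proof}

\begin{rem}\label{rem--generalized}
Our argument does not apply directly to generalized pairs. An approximation of the nef part is nef on the closed fiber, but it need not be nef over a Zariski neighborhood of the closed point. In the proof of Theorem \ref{thm--var-complements}, the Fano type condition resolved this problem for $-(K_X+B)$. That condition is not available on the model to which the nef part descends.
\end{rem}

\begin{thebibliography}{BCHM10}

\bibitem[AP19]{adamus-patel} J.~Adamus, A.~Patel, Equisingular algebraic approximation of real and complex analytic germs, arXiv:1910.11498.

\bibitem[Ar69]{artin} M.~Artin, Algebraic approximation of structures over complete local rings, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 23--58.

\bibitem[BFMT25]{bfmt} B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, Baily--Borel compactifications of period images and the b-semiampleness conjecture, arXiv:2508.19215.

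\bibitem[Bi19]{birkar-compl} C.~Birkar, Anti-pluricanonical systems on Fano varieties, Ann. of Math. (2) \textbf{190} (2019), no.~2, 345--463.

\bibitem[Bi23]{birkar-fib} C.~Birkar, Singularities on Fano fibrations and beyond, arXiv:2305.18770.

\bibitem[BCHM10]{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), no.~2, 405--468.

\bibitem[CdJ02]{conrad-dejong} B.~Conrad, A.~J.~de Jong, Approximation of versal deformations, J. Algebra \textbf{255} (2002), no.~2, 489--515.

\bibitem[dFEM11]{dfem} T.~de Fernex, L.~Ein, M.~Musta\c{t}\u{a}, Log canonical thresholds on varieties with bounded singularities, in {\em Classification of algebraic varieties}, Eur. Math. Soc., Z\"urich, 2011, 221--257.

\bibitem[dFM09]{dfm} T.~de Fernex, M.~Musta\c{t}\u{a}, Limits of log canonical thresholds, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), no.~3, 491--515.

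\bibitem[EGA4]{ega} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, Parts 3 and 4, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[Ei74]{eisenbud} D.~Eisenbud, Adic approximations of complexes, and multilinear algebra, Nagoya Math. J. \textbf{54} (1974), 61--67.

\bibitem[Fu22]{fujino-acc} O.~Fujino, ACC for log canonical thresholds for complex analytic spaces, arXiv:2208.11872.

\bibitem[FH23]{fujino-hashizume} O.~Fujino, K.~Hashizume, Adjunction and inversion of adjunction, Nagoya Math. J. \textbf{249} (2023), 119--147.

\bibitem[HMX14]{hmx} C.~D.~Hacon, J.~McKernan, C.~Xu, ACC for log canonical thresholds, Ann. of Math. (2) \textbf{180} (2014), no.~2, 523--571.

\bibitem[HLS19]{hls} J.~Han, J.~Liu, V.~V.~Shokurov, ACC for minimal log discrepancies of exceptional singularities, arXiv:1903.04338.

\bibitem[Ha26]{hashizume} K.~Hashizume, On generalized canonical bundle formula and boundedness of complements in complex analytic setting, arXiv:2603.17485.

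\bibitem[Hi64]{hironaka} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem[Ho75]{hochster} M.~Hochster, {\em Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. in Math. \textbf{24}, Amer. Math. Soc., Providence, RI, 1975.

\bibitem[IL14]{illusie-laszlo} L.~Illusie, Y.~Laszlo, Expos\'e III. Approximation, in {\em Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014), 37--49.

\bibitem[Ko13]{kollar} J.~Koll\'ar, {\em Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge University Press, Cambridge, 2013.

\bibitem[LM22]{lm} S.~Lyu, T.~Murayama, The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero, arXiv:2209.08732.

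\bibitem[Mu21]{murayama} T.~Murayama, Relative vanishing theorems for $\mathbf{Q}$-schemes, arXiv:2101.10397.

\bibitem[NX16]{nicaise-xu} J.~Nicaise, C.~Xu, The essential skeleton of a degeneration of algebraic varieties, Amer. J. Math. \textbf{138} (2016), no.~6, 1645--1667.

\bibitem[OAI26]{openai} OpenAI, Bounded klt complements for Fano contractions, preprint (2026), available at \url{https://github.com/openai/math}.

\bibitem[PeSz73]{peskine-szpiro} C.~Peskine, L.~Szpiro, Dimension projective finie et cohomologie locale, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Po86]{popescu} D.~Popescu, General N\'eron desingularization and approximation, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[PrSh09]{prokhorov-shokurov} Yu.~G.~Prokhorov, V.~V.~Shokurov, Towards the second main theorem on complements, J. Algebraic Geom. \textbf{18} (2009), no.~1, 151--199.

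\bibitem[Sz94]{szabo} E.~Szab\'o, Divisorial log terminal singularities, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), no.~3, 631--639.

\bibitem[Te18]{temkin} M.~Temkin, Functorial desingularization over $\mathbf{Q}$: boundaries and the embedded case, Israel J. Math. \textbf{224} (2018), no.~1, 455--504.

\bibitem[Wh65]{whitney} H.~Whitney, Local properties of analytic varieties, in {\em Differential and combinatorial topology}, Princeton University Press, Princeton, NJ, 1965, 205--244.

\end{thebibliography}
\end{document}
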